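# Cut elimination for non-wellfounded parsimonious logic: an exact criterion and full second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the continuous cut-elimination theorem of Acclavio, Curzi and Guerrieri. We prove it with unrestricted second-order quantifiers and under a hypothesis strictly weaker than progress. Productivity, progress and finite expandability are obtained for every fair strategy, and a canonical Scott-continuous normal form preserves regularity and weak regularity. We also give a necessary and sufficient condition for cut elimination to yield a progressing proof. Finally, we show that weak progress does not imply productivity, and that productivity of regular weakly progressing second-order proofs is Π⁰₂-complete.

## 1. Introduction

### Known results

Acclavio, Curzi and Guerrieri [1, 2] introduced PLL^∞, a non-wellfounded version of Mazza's parsimonious logic [14] in which a proof of !A is a stream of proofs of A. The main theorem of [1] concerns the propositional system and the height-by-height strategy. It states:

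1. The limit of cut elimination on a weakly progressing coderivation is totally defined.
2. Weak progress and progress are preserved.
3. Finite expandability is preserved for weakly progressing coderivations.
4. Weak regularity and regularity are preserved for progressing, finitely expandable coderivations.

In [3] the same authors add second-order quantifiers, restricting witnesses to formulas without exponentials. They obtain polynomial moduli of continuity for the weakly regular, finitely expandable fragment.

For linear logic with fixed points, cut elimination under a thread condition is due to Baelde, Doumane and Saurin [4]. It has been extended to bouncing threads [5] and to exponentials [6, 7]. Curzi and Leigh [8] recently proved it by reducibility candidates. These results give sufficient conditions for productivity. They do not treat impredicative quantifiers or preservation of regularity.

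### What is new

- **An exact criterion (Theorem 2).** We characterise, without reference to reduction, the coderivations whose limit is a progressing proof. In the propositional case we do the same for weakly progressing limits.
- **A weaker syntactic hypothesis (Theorem 1).** Progress is replaced by *causality*. This admits guarded definitions such as `nats = 0 :: map succ nats`, and is decidable for regular coderivations.
- **Full second order (Theorem 1).** Witnesses may be arbitrary formulas, including in the preservation of regularity.
- **All fair strategies (Theorem 1).** Every reduction sequence converges, and every fair one yields a progressing proof.
- **Sharpness (Theorem 3).** Statement 1 above and the weak half of statement 2 are false as printed in [1]. At second order, no decidable criterion can be exact.

The first, second and fourth points are, to my knowledge, new already for the propositional system. Additives and general fixed points are not treated.

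### Sources of the method

Experiments and candidates are due to Girard [9]. Bounding reduction by the size of an experiment follows [10], and our weight adapts the one used for finite derivations in [1]. Related characterisations of infinitary normalisation in the λ-calculus appear in [11, 12]. Section 5 adapts the totality argument of [13], also used in [8].

Two ingredients are added here. *Demands* make progress of the limit visible in finite experiments. *Skips* let one experiment follow an entire infinite box.

## 2. Definitions and results

### 2.1 Coderivations

Formulas are built from X, X^⊥, 1, ⊥ using ⊗, ⅋, !, ?, ∀, ∃, with De Morgan negation. A sequent is a finite set of formula occurrences. The rules are:

| Rule | Premises | Conclusion |
|---|---|---|
| ax | none | A, A^⊥ |
| cut | Γ, A and A^⊥, Δ | Γ, Δ |
| 1 | none | 1 |
| ⊥ | Γ | Γ, ⊥ |
| ⊗ | Γ, A and Δ, B | Γ, Δ, A⊗B |
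| ⅋ | Γ, A, B | Γ, A⅋B |
| ∀ | Γ, A, with X not free in Γ | Γ, ∀X.A |
| ∃ | Γ, A[B/X], with B arbitrary | Γ, ∃X.A |
| ?w | Γ | Γ, ?A |
| ?b | Γ, A, ?A | Γ, ?A |
| cp | Γ, A (left) and ?Γ, !A (right) | ?Γ, !A |

A *coderivation* is a possibly infinite tree of these rules, growing upwards. An *open* coderivation may also have leaves hyp with arbitrary conclusions. We write D|p for the subtree at position p. We write D ⪯ E if D is obtained from E by replacing subtrees with hyp.

A ∀ rule binds its eigenvariable in the subtree above it. We work up to renaming of occurrences and bound variables, and take uncountably many variables so that fresh ones exist.

### 2.2 Global conditions

A *thread* follows an occurrence of !A upwards, through contexts and from the conclusion of a cp to its right premise. It is *progressing* if it passes infinitely many cp rules. As in [1], a coderivation is:

- *progressing* if every infinite branch carries a progressing thread;
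- *weakly progressing* if every infinite branch contains infinitely many right premises of cp;
- *finitely expandable* if every branch contains finitely many cut and ?b rules;
- *regular* if it has finitely many distinct subtrees;
- *weakly regular* if it has finitely many distinct subtrees at left premises of cp.

The last two conditions are required for some choice of bound variable names.

The *skeleton* of D is the set of nodes reachable from the root without entering a left premise of cp. The *calls* of D are the subtrees at the left premises of the cp rules in its skeleton. A *box* is a coderivation whose skeleton consists only of cp rules. That skeleton is its *main branch*.

**Definition.** A coderivation is *synchronous* if its skeleton contains no ?b and every infinite branch of its skeleton contains infinitely many cp rules. It is *causal* if every infinite branch either carries a progressing thread or has a tail in the skeleton of a synchronous subtree.

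An infinite branch of a causal coderivation contains infinitely many right premises of cp and finitely many left premises. Thus

progressing ⇒ causal ⇒ weakly progressing.

Both implications are strict (Section 8). Causality is decidable for regular coderivations: the synchronous vertices of the finite graph are computable, and the condition on branches is then ω-regular.

### 2.3 Reduction

The steps are those of [1, 3]. The premises of the cut may occur in either order.

- (ax) cut(ax, E) → E
- (1) cut(⊥(D), 1) → D
- (⊗) cut(⅋(D), ⊗(E₁,E₂)) → cut(cut(D,E₁), E₂)
- (∀) cut(∀(D), ∃(E)) → cut(D[B/X], E), where B is the witness
- (w) cut(cp(D₁,D₂), ?w(E)) → ?w\*(E)
- (b) cut(cp(D₁,D₂), ?b(E)) → ?b\*(cut(D₁, cut(D₂,E)))
- (cp) cut(cp(D₁,D₂), cp(E₁,E₂)) → cp(cut(D₁,E₁), cut(D₂,E₂))
- (com) A cut moves above a rule among ⊥, ⊗, ⅋, ∀, ∃, ?w, ?b whose context contains the cut formula.

The star means one rule for each context formula of the cp. To fix their order, each cp lists its context in some order, and (cp) concatenates the lists.

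Causality and finite expandability depend only on tails of branches and the subtrees along them. They therefore pass to subtrees and are preserved by steps.

A cut is *ready* if neither premise ends in cut or hyp. Some step applies to every ready cut. Its *canonical* step is the first applicable one among: (ax) on the left, (ax) on the right, (com) on the left, (com) on the right, and the principal step.

A *reduction sequence* D₀, D₁, … makes at most one step at each stage, at any cut where a step applies. It is *fair* if no position holds a ready cut at all large stages while being reduced only finitely often. Fair canonical sequences exist: visit every position infinitely often and reduce it when it is ready.

Let cf(D) be D with its lowest cuts replaced by hyp. The *limit* of a sequence is the supremum of the increasing chain cf(Dᵢ). It is cut-free, but may contain hyp.

A node is *exposed* if no cut lies strictly below it. Once p is exposed, the rules below it never change. From then on, a fair sequence with limit N restricts to a fair sequence at p with limit N|p.

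### 2.4 Experiments and demands

*Points* are the finite or infinite terms built from the constructors

∗, x⊗y, x⅋y, !(), !(y), !(x,y), ?(), ?(y), ?(x,y).

In each constructor, x has position 0 and y has position 1. Subterms therefore have binary words as addresses. In a tuple of points, an address also records the component. The dual x† exchanges ⊗ with ⅋ and ! with ?.

An *experiment* on an open coderivation has a *domain*. This is a prefix-closed set of nodes that contains the root, contains no hyp, and contains all premises of each of its non-cp nodes. The experiment labels every formula occurrence in its domain with a point, as follows.

- Context formulas of non-cp rules keep their labels.
- The two formulas of an axiom have dual labels. So do the two cut formulas of a cut.
- The principal formula of 1 or ⊥ has label ∗, and that of ?w has label ?().
- The rules ⊗, ⅋, ?b turn the labels x, y of their active formulas into x⊗y, x⅋y, ?(x,y), respectively.
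- Quantifier rules keep the label.
- Each cp is of one of three kinds.
  - A *stop* has conclusion labelled ?(), …, ?(), !(). Neither premise is in the domain.
  - A *use* has conclusion labelled ?(x₁,y₁), …, ?(xₙ,yₙ), !(x,y). Its left premise is labelled x₁, …, xₙ, x and its right premise y₁, …, yₙ, y.
  - A *skip* has conclusion labelled ?(y₁), …, ?(yₙ), !(y). Its right premise is labelled y₁, …, yₙ, y, and its left premise is outside the domain.

We require all but finitely many nodes of the domain to be skips. An experiment is *plain* if it has no skips, in which case its domain is finite.

The *result* of an experiment is the tuple of labels at the root. Let R₀(D) be the set of results of plain experiments, and R₁(D) the set of results of all experiments. Labels are untyped, so substitution changes neither set.

A *demand* is a set d of addresses such that, for each address a, only finitely many of a, a1, a11, … belong to d. A point or tuple *meets* d if it has no subterm of the form !() or !(y) at an address in d. Informally, a demand asks for finitely many elements of each output stream.

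We say that D *meets* d if some element of R₀(D) does. We call D *valid* if it meets every demand.

### 2.5 Results

**Theorem 1.** Let D be a causal second-order coderivation.

1. Every reduction sequence from D makes only finitely many steps at each position. In particular, the height-by-height strategy, which always reduces a reducible cut of minimal height, is fair.
2. The limit of every fair sequence from D is a cut-free, hyp-free, progressing coderivation.
3. If D is finitely expandable, so is that limit.
4. All fair canonical sequences from D have the same limit nf(D), where nf is a Scott-continuous map on open coderivations. If D is finitely expandable and weakly regular (respectively regular), so is nf(D).

Item 4 needs a convention such as canonical steps. The derivation cut(⊥(ax), ?w(ax)), with the cut on the axioms' formulas, has two normal forms. Choosing between them aperiodically in the calls of a box destroys regularity.

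**Theorem 2.** Let D be any open coderivation, and let N be the limit of any fair sequence from D.

1. N is hyp-free and progressing if and only if D is valid.
2. N is hyp-free and has infinitely many cp rules on each infinite branch if and only if D meets every finite demand. For propositional D, this says exactly that N is a weakly progressing coderivation.

Moreover, validity is preserved by every rule in the table, including cut.

**Theorem 3.**

1. There is a regular, propositional, weakly progressing coderivation for which every reduction sequence has limit hyp.
2. There is a regular, propositional, progressing coderivation none of whose fair limits is weakly regular. So finite expandability cannot be dropped from Theorem 1(4).
3. For regular, weakly progressing second-order coderivations of !1, having a hyp-free fair limit is Π⁰₂-complete.

## 3. Experiments under reduction

The *weight* of an experiment is the triple (κ, n, h), ordered lexicographically, where:

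- κ is the number of stops and uses;
- n is the number of non-skip nodes in the domain;
- h is the sum, over the cuts in the domain, of the number of non-skip domain nodes at or above that cut.

A step is *silent* for an experiment if it is a (cp) step between two skips.

**Lemma 4.** Let D → D′ be a step at p. Each experiment e on D induces an experiment e′ on D′ with the same result, and e′ is plain if e is.

1. If p is outside the domain, then e′ = e.
2. If p is in the domain and the step is not silent, the weight decreases.
3. If the step is silent, the weight is unchanged, and domain nodes other than cuts and skips keep their heights.

Furthermore, R₀(D) = R₀(D′).

*Proof.* Item 1 is immediate. Suppose p is in the domain, so that both its premises are too. We keep the labels on all surviving subtrees and inspect the steps.

- In (ax), the axiom transmits the label of E's cut formula to the conclusion. In (1) and (∀), no surviving label changes. In (⊗), the cut labels x⅋y and x†⊗y† give labels x, x† and y, y† for the new cuts. In these four cases κ is unchanged and n decreases.
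- In (com), κ and n are unchanged. The moved cut has fewer non-skip nodes above it, and every other cut has the same number. So h decreases.
- In (w), the cut labels are !() and ?(), so the cp is a stop. Its context has labels ?(), which are those produced by ?w\*. Here κ decreases.
- In (b), the cut labels are !(x,y) and ?(x†,y†), so the cp is a use. Label the new cuts x, x† and y, y†. The rules ?b\* produce the old context labels ?(xⱼ,yⱼ). Again κ decreases.
- In (cp), duality forces the two cp rules to be of the same kind. Give that kind to the new cp, and label those new cuts that lie in the domain by the components of the old cut labels. For stops and uses, κ decreases. For skips, cut(skip(e₁), skip(e₂)) becomes skip(cut(e₁,e₂)), which gives item 3.

Each correspondence can also be read backwards, turning a plain experiment on D′ into one on D with the same result. ∎

**Lemma 5.** If N is the limit of a fair sequence from D, then R₀(N) = R₀(D).

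*Proof.* Transport a plain experiment on D along the sequence. By Lemma 4, from some stage on no step occurs in its domain. The experiment and the rules in its domain are then fixed.

If this finite domain contained a cut, a topmost one would remain ready and never be reduced, contradicting fairness. So the experiment lies in some cf(Dᵢ), and hence in N.

Conversely, a plain experiment on N has finite domain. It is therefore an experiment on some cf(Dᵢ), and hence on Dᵢ. Its result belongs to R₀(D) by Lemma 4. ∎

## 4. Demands detect progress

Assign addresses to formula occurrences at exposed nodes, starting from the components of the conclusion.

- The rules ⊗, ⅋ and ?b append 0 for their first active formula and 1 for their second.
- A cp appends 0 to every address in its left premise and 1 to every address in its right premise.
- All other addresses are unchanged.

The *address of a cp* is that of its !-formula. In any experiment, the label of an occurrence at an exposed node is the subterm of the result at its address. Consequently:

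> (U) If the result meets d, every exposed cp in the domain with address in d is a use.

**Lemma 6.** Let β be a branch of a cut-free open coderivation, and let d(β) be the set of addresses of its cp rules. Distinct cp rules on β have distinct addresses. If β has no progressing thread, then d(β) is a demand.

*Proof.* Addresses within one sequent are pairwise incomparable in the prefix order. As there are no cuts, each occurrence has a descendant in every lower sequent, whose address is a prefix of its own. Hence, if two occurrences on β have comparable addresses, the higher is an ancestor of the lower. Passing a cp lengthens every address, which proves the first claim.

Suppose infinitely many addresses a1ᵏ belong to d(β). The corresponding !-formulas lie on a single chain of ancestors. From the lowest of them onwards, no 0 is appended along this chain. It is therefore a progressing thread. ∎

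**Lemma 7.** Let N be a cut-free open coderivation.

1. If N is valid, it is hyp-free and progressing.
2. N meets every finite demand if and only if it is hyp-free and each infinite branch contains infinitely many cp rules.

*Proof.* Let β be a branch that is infinite or ends in hyp, and suppose d(β) is a demand. If a plain experiment met d(β), then (U) and induction along β would put all of β in its domain. This is impossible, so N does not meet d(β).

If β ends in hyp or has finitely many cp rules, d(β) is finite. If β has no progressing thread, d(β) is a demand by Lemma 6. This proves item 1 and the forward direction of item 2.

For the converse, let d be finite. Build a domain from the root by making a cp a use if its address is in d, and a stop otherwise. By Lemma 6, each branch has at most |d| uses. Thus the domain has no infinite branch, and it is finite by König's lemma.

Label both formulas of each axiom by ∗ and propagate labels downwards. There are no cuts, so no constraint can fail. The result has no subterm !(y), and each subterm !() lies at the address of a stop. It therefore meets d. ∎

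## 5. Totality

Fix a *mode* m ∈ {0,1}. Mode 0 will give progress, and mode 1 will give finite expandability and regularity.

For sets of points t and u, write t ⊥ u if some x ∈ t has x† ∈ u. For a family 𝒯 of such sets, let 𝒯^⊥ consist of the sets orthogonal to all its members. Families of this form are closed under supersets.

For a demand d ⊆ {0,1}\*, let U(d) be the set of points that meet d and, in mode 1, contain no !(). A *candidate* is a family 𝒯 = 𝒯^⊥⊥ such that every U(d) belongs to both 𝒯 and 𝒯^⊥. The family 𝒮 = {t : ∗ ∈ t} equals its own orthogonal and is a candidate.

For a sequence **t** = (t₀, t₁, …) of sets, write **t**⁺ = (t₁, t₂, …). Define the sets [**t**] inductively, simultaneously for all **t**:

- ?() ∈ [**t**].
- If x ∈ t₀ and y ∈ [**t**⁺], then ?(x,y) ∈ [**t**].
- In mode 1 only: if y ∈ [**t**⁺], then ?(y) ∈ [**t**].
- In mode 1 only: the infinite point ∞ = ?(?(?(…))) belongs to [**t**].

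Given a valuation ρ of variables by candidates, define T(A) = T_ρ(A) by:

- T(X) = ρ(X) and T(⊥) = 𝒮;
- T(A⅋B) = {t⅋u : t ∈ T(A), u ∈ T(B)}^⊥⊥, where t⅋u is formed pointwise;
- T(?A) = {[**t**] : every tᵢ ∈ T(A)}^⊥⊥;
- T(∀X.A) = (⋃_𝒞 T_{ρ[X:=𝒞]}(A))^⊥⊥, where 𝒞 ranges over all candidates;
- T(A^⊥) = T(A)^⊥ for the remaining connectives.

The sets inside these double orthogonals are called *generators*.

**Lemma 8.** Every T_ρ(A) is a candidate, and T_ρ(A[B/X]) = T_{ρ[X:=T_ρ(B)]}(A).

*Proof.* Both claims are proved by induction on A, and the second is immediate from the clauses. For the first, candidates are closed under orthogonal. It therefore suffices to show that U(d) contains a generator and is orthogonal to every generator.

For ⅋, put dᵢ = {a : ia ∈ d} for i = 0, 1. These are demands, and U(d₀)⅋U(d₁) ⊆ U(d). Given a generator t⅋u, choose x ∈ t and y ∈ u with x† ∈ U(d₀) and y† ∈ U(d₁). Then (x⅋y)† ∈ U(d).

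For ?, put dᵢ = {a : 1ⁱ0a ∈ d}. Then [U(d₀), U(d₁), …] ⊆ U(d). Given a generator [**t**], choose k such that 1ʲ ∉ d for all j ≥ k. For i < k, choose xᵢ ∈ tᵢ with xᵢ† ∈ U(dᵢ). Let z be ?() in mode 0 and ∞ in mode 1. The point

?(x₀, ?(x₁, … ?(xₖ₋₁, z) …))

belongs to [**t**], and its dual belongs to U(d).

For ∀, the set U(d) is itself a generator, and every generator belongs to a candidate. ∎

Let D have conclusion A₁, …, Aₙ. A *refutation* of D consists of a valuation ρ and sets tⱼ ∈ T_ρ(Aⱼ) such that Rₘ(D) is disjoint from t₁ × … × tₙ. Call D *m-total* if it has no refutation. Taking sets of the form U(d) gives:

> (T) A 0-total D is valid. If D is 1-total, then for every demand d some result in R₁(D) meets d and contains no !().

If D has conclusion Γ, A and γ assigns sets to Γ, put

D⟨γ⟩ = {x† : (**y**, x) ∈ Rₘ(D) for some **y** in the product of γ}.

The assignment (γ, t) fails to refute D exactly when t ⊥ D⟨γ⟩. This has two consequences.

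- **(P1)** If no t ∈ T(A) makes (γ, t) a refutation, then D⟨γ⟩ ∈ T(A^⊥).
- **(P2)** If T(A) is given by generators and some t ∈ T(A) makes (γ, t) a refutation, then some generator does.

**Lemma 9.** If D has a refutation and its last rule is not hyp, one of its premises has a refutation.

*Proof.* Except at cp, we keep the sets assigned to context formulas.

**ax, 1.** There is no refutation. Members of T(A) and T(A^⊥) are orthogonal, and members of T(1) contain ∗.

**⊥, ?w.** The principal set contains ∗ or, after applying (P2), contains ?(). The context sets therefore refute the premise.

**⅋, ?b.** By (P2), assume the principal set is t⅋u or [**t**]. Give the active formulas the sets t, u or t₀, [**t**⁺], respectively.

**∀.** By (P2), assume the principal set belongs to T_{ρ[X:=𝒞]}(A). Update ρ accordingly. The context is unaffected because X is not free in it.

**∃.** Keep the same set. By Lemma 8, T_ρ(∃X.A) = ⋂_𝒞 T_{ρ[X:=𝒞]}(A) ⊆ T_ρ(A[B/X]).

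**cut.** Let γ and δ be the context sets of the premises D₁ and D₂. If γ extends to a refutation of D₁, take it. Otherwise D₁⟨γ⟩ ∈ T(A^⊥) by (P1), and this set together with δ refutes D₂.

**⊗.** Suppose neither γ nor δ extends to a refutation of its premise. By (P1), D₁⟨γ⟩⅋D₂⟨δ⟩ is a generator of T(A^⊥⅋B^⊥), so it is orthogonal to the principal set. A witness of this orthogonality gives a result of D in the refuting product, a contradiction.

**cp.** Applying (P2) to each context formula, assume its set is [**t**ʲ]. Let u ∈ T(!A) be the remaining set. We have !() ∉ u, since otherwise a stop would contradict the refutation.

If the heads tʲ₀ extend to a refutation of the left premise D₁, take it. Otherwise (P1) gives v = D₁⟨(tʲ₀)ⱼ⟩ ∈ T(A^⊥). Define

u/v = {y : !(x,y) ∈ u for some x with x† ∈ v} ∪ {y : m = 1 and !(y) ∈ u}.

We check that u/v ∈ T(!A). For any sequence **v** in T(A^⊥), there is z ∈ [v, **v**] with z† ∈ u. Since z ≠ ?(), it has a subterm z′ at address 1. Then z′ ∈ [**v**] and z′† ∈ u/v, as required.

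The sets [(**t**ʲ)⁺] and u/v refute the right premise. Indeed, a result in their product would extend, by a use or a skip, to a result of D in the original product. ∎

**Lemma 10.** If a coderivation D is not m-total, it has an infinite branch on which no subtree is m-total. For m = 0, this branch carries no progressing thread. For m = 1, it does not end in the main branch of a box.

*Proof.* Iterate the construction in Lemma 9. The resulting branch is infinite, because ax and 1 have no refutations.

Suppose it carries a progressing thread on !A. The set assigned to the thread changes only at cp rules. At the successive cp rules it therefore takes values u₀, u₁, …, with

uₖ₊₁ = uₖ/vₖ and !() ∉ uₖ.

Along the thread, the valuation changes only on variables not free in A. So all vₖ belong to the same family T(A^⊥), and there is z ∈ [v₀, v₁, …] with z† ∈ u₀. By the definition of u/v and induction, the subterm of z† at address 1ᵏ belongs to uₖ whenever it exists.

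In mode 0, one of these subterms is !(), a contradiction.

In mode 1, they must equal ∞† for all large k. Suppose the branch ends in the main branch of a box, which does carry a progressing thread. At a sufficiently high cp, the experiment consisting entirely of skips has result (∞, …, ∞, ∞†). This belongs to the refuting product, a contradiction. ∎

**Proof of Theorem 2.** By Lemma 5, R₀(D) = R₀(N). Lemma 7, Lemma 10 and (T) give the cycle of implications

D valid ⇒ N hyp-free and progressing ⇒ N 0-total ⇒ D 0-total ⇒ D valid.

This proves item 1 and shows that validity is equivalent to 0-totality. Closure under the rules now follows from Lemma 9.

Item 2 follows from Lemmas 5 and 7. For its last sentence, consider the maximal nesting depth of modalities in a sequent. Going upwards in a cut-free propositional coderivation, it never increases, and it decreases at each left premise of cp. So each branch has only finitely many such left premises. ∎

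## 6. Causal coderivations

**Lemma 11.** A synchronous coderivation whose calls are valid is valid.

*Proof.* Let 𝒦 be the class of such coderivations. It is closed under taking subtrees at skeleton nodes. It is also closed under steps:

- A step inside a call preserves that call's validity, by Lemma 4.
- A step in the skeleton is never (b), so it creates no ?b there. It also preserves the condition on infinite branches.
- Such a step can only delete calls, substitute in them, or join two of them by a cut. These operations preserve validity, the last by Theorem 2.

The *trunk* of K ∈ 𝒦 is the set of nodes with no cp strictly below them. It is finite by König's lemma. Give it the weight of Section 3, counting all its cp rules as stops.

Since (b) does not occur in the trunk, the counts in Lemma 4 show that every step in the trunk lowers this weight. Other steps leave the trunk unchanged. Along a fair sequence, the trunk therefore becomes constant. As in Lemma 5, it is then cut-free.

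Consider a cp of this final trunk. Its left premise undergoes a fair sequence from a valid coderivation, so it has a hyp-free progressing limit. Its right premise undergoes a fair sequence from a member of 𝒦, and we repeat the argument there.

It follows that the limit N is hyp-free, that its calls are progressing, and that it is synchronous. On an infinite branch of its skeleton, all sequents after the first cp have the form ?Γ, !A, and only ?w and cp occur. That branch carries a progressing thread. Thus N is progressing, and K is valid by Theorem 2. ∎

**Proof of Theorem 1(2).** By Theorem 2, it suffices to show that a causal D is valid. Suppose it is not. Lemma 10 gives an infinite branch of invalid subtrees with no progressing thread. By causality, one of these subtrees is synchronous. By Lemma 11, it has an invalid call.

That call is again causal, so we can repeat the argument inside it. This produces a branch through infinitely many left premises of cp, contradicting causality. ∎

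**Proof of Theorem 1(1).** Suppose p is a lowest position reduced infinitely often. From some stage on, no step occurs below p. The subtree at p is then causal, hence valid, so it has a plain experiment. Each later step at p lowers the weight of this experiment, and no step raises it. This is impossible.

If a ready cut stayed forever at p under the height-by-height strategy, that strategy would make infinitely many steps of height at most that of p. We have just excluded this. ∎

## 7. Finite expandability and regularity

Call a coderivation *boxed* if every infinite branch ends in the main branch of a box. A boxed coderivation is progressing and finitely expandable.

Conversely, a causal, finitely expandable coderivation is boxed. Each infinite branch has a tail with no cut, no ?b and no left premise of cp. After the next cp only ?w and cp occur, and ?w can occur only finitely often.

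A *bundle* is a coderivation whose skeleton consists of cp rules and finitely many cuts.

**Lemma 12.** Let (Dᵢ) be a fair sequence from a boxed D, with limit N. For every infinite branch β of N, there are a stage i and a node p on β such that:

- p is exposed in Dᵢ;
- Dᵢ|p is a bundle;
- β enters no left premise of cp above p.

*Proof.* Since N is progressing, β enters no left premise of cp above some node p₀. Let d be the finite set of addresses of the cp rules strictly below p₀.

By Lemma 10, D is 1-total. By (T), it has an experiment whose result meets d and contains no !(). Transport it to experiments eᵢ on Dᵢ.

From some stage i₀ on, the weight is constant, so all steps in the domain are silent. Let H bound the heights of the finitely many domain nodes at stage i₀ that are neither cuts nor skips. By Lemma 4(3), the same bound holds at all later stages.

Choose p on β above p₀ and of height greater than H. Choose i ≥ i₀ such that p is exposed in Dᵢ.

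No exposed cp is a stop of eᵢ, because the result contains no !(). By (U), those below p₀ that lie in the domain are uses. From p₀ onwards, β takes the right premise at every cp. Induction along β therefore puts p in the domain of eᵢ.

Every domain node at or above p is a cut or a skip. These nodes form exactly the skeleton of Dᵢ|p, and only finitely many are cuts. ∎

**Proof of Theorem 1(3).** Only (cp) steps can occur in the skeleton of a bundle, so reducts of bundles are bundles. In Lemma 12, the hyp-free limit N|p is therefore a box, and β follows its main branch. Thus N is boxed. ∎

### The canonical normal form

Two canonical steps at distinct positions can be joined by at most one further canonical step on each side. This is clear when the positions are incomparable.

Suppose instead that q lies above p. As p is ready, q is not a premise of p. It lies in one of the subtrees that the step at p either erases or keeps exactly once, possibly after a substitution. The step at q does not affect the choice of step at p, and canonical steps commute with substitution. So the two steps can again be joined as claimed.

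Canonical reduction is therefore confluent, and we may define the directed supremum

nf(D) = sup {cf(E) : E is a finite canonical reduct of D}.

A canonical reduction of an approximation of D can be replayed on D, so nf is monotone. Any finite part of a finite reduct of D is obtained by reducing a sufficiently large finite approximation of D. Hence nf is Scott-continuous.

The limit N of any canonical sequence from D satisfies N ⪯ nf(D). If N is hyp-free, it is maximal, so N = nf(D). With Theorem 1(2), this proves the first sentence of Theorem 1(4).

We will also use that nf is invariant under canonical steps, and that nf(D)|p = nf(D|p) when p is exposed.

### Preservation of regularity

Let ℛ be either the class of boxed weakly regular coderivations or the class of boxed regular ones. It is closed under subtrees and under applications of rules.

It is also closed under substitution. By König's lemma, the skeleton of a boxed coderivation consists of a finite tree and finitely many main branches. A member of ℛ therefore mentions only finitely many variables. Choose a fresh copy Y′ of each such variable Y, and rename each eigenvariable Y to Y′. A resulting subtree is determined by the old subtree and the set of variables bound below it, so each old subtree has finitely many variants. Substitution now acts uniformly on sequents, without capture.

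Consequently ℛ is closed under steps.

**Completion of the proof of Theorem 1(4).** On progressing coderivations, the relation "N′ occurs in N at a left premise of cp" is well-founded. We prove that D ∈ ℛ implies nf(D) ∈ ℛ, by induction on N = nf(D) in this relation.

Apply Lemma 12 to a fair canonical sequence. By König's lemma, N is a finite tree with finitely many subtrees nf(K) grafted on, where each K is a bundle in ℛ. It suffices to show that each nf(K) belongs to ℛ.

Any bundle L is a finite tree of cuts whose leaves end in cp. Contracting these cuts, topmost first, gives

cp(hd L, tl L).

Here hd L is a tree of cuts over the left premises of those cp rules, and tl L is the corresponding tree over their right premises. In particular, tl L is a bundle with as many skeleton cuts as L.

Let K have c skeleton cuts. By induction on k:

- tlᵏ K is a tree of at most c cuts over subtrees of K;
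- hd tlᵏ K is a tree of at most c cuts over calls of K.

The normal form nf(K) is the box whose k-th call is nf(hd tlᵏ K) and whose k-th tail is nf(tlᵏ K).

Since K has finitely many distinct calls, there are finitely many distinct hd tlᵏ K. Each belongs to ℛ, and its normal form occurs in N at a left premise of cp. By the induction hypothesis, these normal forms belong to ℛ. Thus nf(K) is weakly regular.

In the regular case, there are also only finitely many distinct tlᵏ K. The box nf(K) then has finitely many distinct tails and regular calls, so it is regular. ∎

## 8. Sharpness: proof of Theorem 3

Write □E for the box all of whose calls are E. Read a coderivation of A^⊥, B as a map A ⊸ B, with cut as application and composition.

Write D ≈ E when R₀(D) = R₀(E). This is a congruence containing reduction. Modulo ≈, cut is associative, since it is interpreted by relational composition. Induction on the number of uses along main branches gives

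(□g)(□E) ≈ □(gE).

### Weak progress is insufficient

Let τ = ?b(⊥(ax)), with conclusion ?⊥, !1. It discards the head of a stream. Define

C = cut(cp(1, C), τ),

with conclusion !1. This coderivation is regular. Its only infinite branch passes infinitely many right premises of cp, so it is weakly progressing.

In a plain experiment on C, the ?b in τ forces the displayed cp to be a use. The experiment would then contain a strictly smaller plain experiment on C. Hence R₀(C) is empty.

A reduct of C has conclusion !1, so it ends in cut or cp. It cannot end in cp, since a stop would be a plain experiment, contradicting Lemma 4. Every reduct therefore ends in cut, and every limit is hyp. This proves item 1. By Theorem 1, C is not causal.

### Regularity needs more than progress

Put A = ?⊥⅋1. Define the finite derivations

z = ⅋(?w(1)) of A, and s = ⅋(⊗(τ, ax)) of A^⊥, A.

The only result of sᵏz is ?(∗, … ?(∗, ?()) …)⅋∗, with k entries in the list. So the sᵏz are pairwise inequivalent.

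The regular coderivation G = cp(z, (□s)G) is synchronous and has finite calls, so it is causal. It is not progressing, because its looping branch loses its thread at each cut. This is the definition of `nats` from the introduction.

Now define F : !A ⊸ !A by

F = cp(ax, F ∘ □s).

It is regular and progressing, since the output !A is never a cut formula on the looping branch. For every coderivation E of A,

F(□E) ≈ cp(E, F(□(sE))).

Any fair limit of F(□z) is a cut-free coderivation of !A, hence a box. When the premises of a cp have nonempty R₀, the set R₀ of its conclusion determines theirs. By Lemma 5, the k-th call of the limit is therefore equivalent to sᵏz. The calls are pairwise distinct, which proves item 2.

### Productivity is Π⁰₂-complete

The only cut-free coderivation of !1 is □1. By Theorem 2, having a hyp-free limit is thus independent of the fair sequence. For a computable fair sequence, it says that for every h some stage has no cut of height at most h. This is a Π⁰₂ condition.

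For hardness, let Nat = ∀X. !(X⊸X) ⊸ X ⊸ X. The numeral n pops n functions by ?b, discards the remaining stream, and composes the functions. Successor pops one more. For a closed g : B ⊸ B, instantiating X by B and supplying □g gives an iterator sending n, b to gⁿb, modulo ≈.

We use the standard construction of primitive recursion from iteration [15]. Iterating the identity on 1 erases numerals. Iterating succ⊗succ from 0⊗0 duplicates them. Iterating

(i, **y**, v) ↦ (i+1, **y**, g(i, **y**, v))

then implements primitive recursion. So every primitive recursive function has a boxed regular representation, computable from its definition.

Given a primitive recursive f : ℕ → {0,1}, define P : !Nat ⊸ !1 by

P = cp(erase, λσ. let n :: σ′ = σ in τ^{f(n)}(P((□succ)σ′))).

Here "let" is a ?b rule, and the power of τ uses the iterator at !1. The coderivation P is regular. It is weakly progressing, because an infinite branch either loops through the displayed right premise or enters a boxed subtree.

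Put Pₙ = P(□n). Then

Pₙ ≈ cp(1, τ^{f(n)} Pₙ₊₁).

The same equation relates successive finite unfoldings of the definition of P, starting from hyp. Since plain experiments have finite domains, R₀(Pₙ) is the union of the sets obtained from these unfoldings.

Write ⟨ℓ⟩ for the point !(∗, … !(∗, !()) …) with ℓ entries. The sets R₀(Pₙ) are thus the least sets satisfying:

- ⟨0⟩ ∈ R₀(Pₙ);
- if ⟨ℓ+f(n)⟩ ∈ R₀(Pₙ₊₁), then ⟨ℓ+1⟩ ∈ R₀(Pₙ).

Passing from n to n+1 lowers the required length by one exactly when f(n) = 0, and otherwise leaves it unchanged. Hence ⟨ℓ⟩ ∈ R₀(P₀) if and only if f has at least ℓ zeros.

The point ⟨ℓ⟩ meets d exactly when 1^ℓ ∉ d. So P₀ meets every finite demand if and only if f has infinitely many zeros. This property of a primitive recursive definition is Π⁰₂-complete, and Theorem 2(2) gives item 3. ∎
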